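\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\pr}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\calc}{\mathcal C}
\newcommand{\calf}{\mathcal F}
\newcommand{\Cl}{\mathcal{C}\ell^{\,0}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

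\title[A short proof of the IMC for the Carlitz cyclotomic extension]
{A short proof of the Iwasawa main conjecture for the Carlitz cyclotomic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calf$ be the extension of $\F_q(\theta)$ generated by the $\pr$-power torsion of the Carlitz module. Angl\`es, Bandini, Bars and Longhi showed that, away from the trivial character, a Stickelberger element generates the Fitting ideal of the class group of $\calf$. We deduce their theorem from Hilbert's Theorem 90 and two formulas of Weil, one for the degree of an isogeny and one for the fixed points of a self-map of a curve. The proof exhibits the class group as the cokernel of a square matrix over the Iwasawa algebra, and it uses neither 1-motives nor crystalline cohomology.
\end{abstract}

\keywords{Iwasawa Main Conjecture; Carlitz module; Stickelberger series; Fitting ideals; Jacobians.}
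\subjclass[2020]{11R60; 11R23; 11R58; 14H40}

\maketitle

\section{Introduction}\label{SecIntro}
Let $\F$ be a field with $q$ elements and characteristic $p$. Put $A=\F[\theta]$ and $F=\F(\theta)$, and write $\infty$ for the pole of $\theta$. Given a prime $\pr$ of $A$ of degree $d$, let $F_n$ ($n\geq0$) be the field obtained by adjoining to $F$ the $\pr^{n+1}$-torsion of the Carlitz module. The union $\calf$ of the $F_n$ is the {\em $\pr$-cyclotomic extension} of $F$. One has
\[ G_n:=\Gal(F_n/F)\simeq(A/\pr^{n+1})^*,\qquad G_n=\Delta\times\G_n, \]
where $\Delta\simeq(A/\pr)^*$ and $\G_n=\Gal(F_n/F_0)$ is a $p$-group. We work over the rings
\[ W:=\Z_p[\mu_{q^d-1}],\qquad \La_n:=W[\G_n],\qquad \La:=\varprojlim\La_n . \]
Throughout the paper $\chi\colon\Delta\to W^*$ is a {\em nontrivial} character. It is {\em even} if it is trivial on $\F^*\subset\Delta$, and {\em odd} otherwise.

The algebraic object of interest is the $\La$-module
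\[ \calc(\chi):=\varprojlim C_n(\chi),\qquad C_n:=\Cl(F_n)\{p\}. \]
Here $\Cl$ is the degree zero divisor class group, $\{p\}$ and $(\chi)$ denote the $p$-primary part and the $\chi$-part (see Section \ref{SecChar}), and the transition maps are the norms. Its analytic counterpart comes from the {\em Stickelberger series}
\[ \Theta_n(X):=\prod_{v\neq\pr,\infty}(1-\Fr_v^{-1}X^{d_v})^{-1}\in\Z[G_n][[X]], \]
in which $v$ is a place of $F$ with degree $d_v$ and arithmetic Frobenius $\Fr_v$. Let $\Theta_n(X,\chi)\in\La_n[[X]]$ be its image under $\delta g\mapsto\chi(\delta)g$ (for $\delta\in\Delta$ and $g\in\G_n$), and set
\[ \Theta_n^\#(X,\chi):=\begin{cases}\Theta_n(X,\chi)&\text{for odd }\chi,\\ \Theta_n(X,\chi)/(1-X)&\text{for even }\chi.\end{cases} \]
These series are compatible with the projections $\La_{n+1}\to\La_n$, and they are polynomials (Proposition \ref{PropWeil}). Their values at $1$ therefore define an element $\Theta^\#_\infty(1,\chi)\in\La$.

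Our goal is a short proof of the following {\em Iwasawa Main Conjecture}, established by Angl\`es, Bandini, Bars and Longhi in \cite[Theorem 1.4]{ABBL} (see Theorem \ref{ThmIMC} below).

\begin{thm}[IMC]\label{IntroIMC}
The $\La$-module $\calc(\chi)$ is finitely generated and torsion, with
\[ \Fitt_\La(\calc(\chi))=\varprojlim\,(\Theta_n^\#(1,\chi))=(\Theta^\#_\infty(1,\chi)). \]
\end{thm}

The proof in \cite{ABBL} starts from the theorem of Greither and Popescu on Picard 1-motives \cite[Theorems 3.9 and 4.3]{GP}. At the prime $p$, that theorem depends on the Deuring--Shafarevich formula, on Deligne's description of $L$-functions by 1-motives, and on results of Berthelot, Bloch and Illusie in crystalline cohomology. One must then pass from the 1-motive to the Jacobian, determine the kernels and images of the norm maps, and commute Fitting ideals with a limit. The versions for other base fields in \cite{BBC}, \cite{BC} and \cite{BP} also start from \cite{GP}. For $\Z_p^m$-extensions with $m$ finite, there are main conjectures for characteristic ideals, going back to Crew \cite{Cr}. Those have proofs without crystalline cohomology, which use instead the Brumer--Stark theorem and Gross's refined class number formula \cite{KLT}, or a leading term formula in Weil-\'etale cohomology \cite[Appendix]{Bu}.

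We keep the underlying idea of \cite{GP} and \cite{ABBL}, which is to take the determinant of Frobenius on a Tate module that is free over the group ring (for $\Z_p$-towers, see also \cite{MW} and \cite{Cr}). We use no result of those papers. Let $T_n$ be the $\chi$-part of the $p$-adic Tate module of the Jacobian of $F_n$, and put
\[ r:=\deg\big(\Theta_0^\#(X,\chi)\bmod p\big). \]
The argument has two steps.
\begin{itemize}
\item In Section \ref{SecStick} we count the kernels of separable isogenies to show that, character by character, the eigenvalues of Frobenius on $T_n$ are the unit reciprocal roots of $\Theta_n^\#(X,\chi)$. This takes the place of crystalline cohomology. Reducing the same identity modulo the maximal ideal gives $\operatorname{rank}_WT_n=r|\G_n|$, so the Deuring--Shafarevich formula is not needed.
\item In Section \ref{SecTate} we write down maps $T_n\to\La_n^r$ that turn norms into projections. Hilbert's Theorem 90 shows that they are injective modulo $p$, and by the rank formula they are isomorphisms. This settles freeness and all questions about norms at once.
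\end{itemize}
Frobenius then acts on the whole tower by one matrix $B\in\GL_r(\La)$. In Section \ref{SecIMC} we conclude that $\calc(\chi)$ is the cokernel of $1-B$ and that $\det(1-B)$ is a unit multiple of $\Theta^\#_\infty(1,\chi)$. The companion theorem for Tate modules, \cite[Theorem 1.3]{ABBL}, is recovered as Corollary \ref{CorTate}.

\section{Basic facts on the tower and its Jacobians}\label{SecBasic}
This section fixes the notation and states the classical results on which the proof depends.

\subsection{Ramification}\label{SecRam}
From the theory of the Carlitz module we need the following (see \cite[Chapter 12]{Ro}). The extension $F_n/F$ is unramified outside $\{\pr,\infty\}$ and totally ramified at $\pr$. At $\infty$, the decomposition group and the inertia group are both $\F^*\subset\Delta$. Consequently $F_n$ has constant field $\F$, and $F_n/F_0$ is unramified away from $\pr$.

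\subsection{Characters}\label{SecChar}
Fix $\ov\Q_p\supset W$, with absolute value normalized by $|p|=p^{-1}$, and let $\m=\{x\in\ov\Q_p:|x|<1\}$. A character $\rho\colon\G_n\to\ov\Q_p^{\,*}$ has values in $1+\m$ and extends $W$-linearly to $\La_n$. An element of $\La_n$ killed by every $\rho$ is zero. The ideal $\m_n:=(p,\ g-1: g\in\G_n)$ of $\La_n$ is nilpotent modulo $p$, so the elements of $1+\m_n$ are units.

For a $\Z[\Delta]$-module $M$ we put
\[ M(\chi):=e_\chi(W\otimes_\Z M),\qquad e_\chi:=\frac1{|\Delta|}\sum_{\delta\in\Delta}\chi(\delta)^{-1}\delta . \]
For $\Z_p[\Delta]$-modules we tensor over $\Z_p$ instead; the two conventions agree on $p$-primary torsion groups. The functor $M\mapsto M(\chi)$ is exact. Because $\chi$ is nontrivial, it kills every module on which $\Delta$ acts trivially.

\subsection{Two formulas of Weil}\label{SecWeil}
Fix a prime $\ell\neq p$. Abelian varieties over $\ov\F$ are identified with their groups of $\ov\F$-points.
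\begin{enumerate}
\item[(W1)] If $\alpha$ is an endomorphism of an abelian variety $J$ over $\ov\F$, then $\det(t-\alpha\mid T_\ell J)\in\Z[t]$. If $\alpha$ is an isogeny, then $\det(\alpha\mid T_\ell J)=\deg\alpha$. See \cite[\S19, Theorem 4]{Mu}.
\item[(W2)] Let $Y$ be a smooth projective connected curve over $\ov\F$ with Jacobian $J$. The graph of a nonconstant morphism $\varphi\colon Y\to Y$ has intersection number $1-\Tr(\varphi_*\mid T_\ell J)+\deg\varphi$ with the diagonal. See \cite[Proposition 11.2]{Mi2}.
\end{enumerate}
When $\varphi$ has zero differential, the intersection in (W2) is transversal, so the formula counts the fixed points of $\varphi$.

An isogeny $\beta\colon J\to J$ has finite kernel, so it is injective on $T_pJ$ and bijective on $T_pJ[1/p]$. The snake lemma, applied to $0\to T_pJ\to T_pJ[1/p]\to J\{p\}\to0$, gives an exact sequence
\begin{equation}\label{EqIsog}
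0\longrightarrow T_pJ\xrightarrow{\ \beta\ }T_pJ\longrightarrow(\ker\beta)\{p\}\longrightarrow0,
\end{equation}
which is functorial in the pair $(J,\beta)$.

\subsection{The Jacobians in the tower}
Let $K_n:=\ov\F F_n$. The places of $K_n$ are the points of a curve $Y_n$ over $\ov\F$, whose Jacobian is $J_n=\Cl(K_n)$. Let $\g\in G_\F:=\Gal(\ov\F/\F)$ be the arithmetic Frobenius. The group $\Gal(K_n/F)=G_n\times G_\F$ permutes the places of $K_n$ and hence acts on $J_n$. The elements of $G_n$ act on $Y_n$ and $J_n$ as automorphisms, while $\g$ acts as the $q$-Frobenius morphism, which we also call $\g$ and which has zero differential. In particular $1-\g$ is an isogeny of $J_n$; its kernel is $\Cl(F_n)$.

Put $T_n:=(T_pJ_n)(\chi)$, a $\La_n$-module that is free of finite rank over $W$. For $m\leq n$, pull-back and norm of divisors induce Galois equivariant maps $i\colon J_m\to J_n$ and $N\colon J_n\to J_m$, and likewise between $T_m$ and $T_n$. They satisfy
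\begin{equation}\label{EqiN}
i\circ N=\sum_{h\in\Gal(F_n/F_m)}h .
\end{equation}

\section{Unit roots of the Stickelberger series}\label{SecStick}
Here $n$ is fixed, and we compute the eigenvalues of $\g$ on $T_n$. Choose an embedding of abstract fields $\Q_\ell\hookrightarrow\ov\Q_p$ and put
\[ V_\ell:=T_\ell J_n\otimes_{\Z_\ell}\ov\Q_p,\qquad V_p:=T_pJ_n\otimes_{\Z_p}\ov\Q_p . \]
For a character $\psi\colon G_n\to\ov\Q_p^{\,*}$, a superscript $\psi$ denotes the subspace on which $G_n$ acts through $\psi$. Thus, with $\rho$ running over the characters of $\G_n$,
\begin{equation}\label{EqDec}
T_n\otimes_W\ov\Q_p=\bigoplus_\rho V_p^{\chi\rho}.
\end{equation}

\subsection{The $\ell$-adic determinant}
The next statement is Weil's expression for an $L$-function. We derive it from (W2) in order to check the normalizations.

\begin{prop}\label{PropWeil}
For every character $\rho$ of $\G_n$,
\[ \rho\big(\Theta_n^\#(X,\chi)\big)=\det(1-\g X\mid V_\ell^{\chi\rho}). \]
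In particular $\Theta_n^\#(X,\chi)\in\La_n[X]$.
\end{prop}

\begin{proof}
For $g\in G_n$ and $k\geq1$, (W2) gives
\begin{equation}\label{EqFix}
|\Fix(g\g^k)|=1-\Tr(g\g^k\mid V_\ell)+q^k .
\end{equation}
Let $v$ be a place of $F$, with inertia group $I_v\subset G_n$ and Frobenius $\Fr_v$ (defined modulo $I_v$). The stabilizer in $G_n\times G_\F$ of a point of $Y_n$ above $v$ is the decomposition group, which is topologically generated by $I_v$ and $\Fr_v\g^{d_v}$. So there are $d_v|G_n|/|I_v|$ such points, and $g\g^k$ fixes them exactly when $d_v\mid k$ and $g\in\Fr_v^{k/d_v}I_v$.

Put $\psi=\chi\rho\neq1$. Multiplying \eqref{EqFix} by $\psi(g)^{-1}/|G_n|$ and summing over $g$, we find
\[ \sum_{d_v\mid k,\ \psi(I_v)=1}d_v\,\psi(\Fr_v)^{-k/d_v}=-\Tr(\g^k\mid V_\ell^\psi). \]
Now multiply by $X^k/k$, sum over $k$ and exponentiate:
\[ \prod_{\psi(I_v)=1}\big(1-\psi(\Fr_v)^{-1}X^{d_v}\big)^{-1}=\det(1-\g X\mid V_\ell^\psi). \]
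By Section \ref{SecRam}, the place $\pr$ does not occur in the product, and $\infty$ occurs exactly when $\chi$ is even, with factor $(1-X)^{-1}$. The product is therefore $\rho(\Theta_n^\#(X,\chi))$. The last assertion holds because the finitely many $\rho$ separate the elements of $\La_n$.
\end{proof}

\subsection{From $\ell$ to $p$}
The kernel of a separable isogeny is measured both by $T_\ell$ and by $T_p$. This is enough to compare eigenvalues.

\begin{lem}\label{LemUnit}
Let $\alpha$ be an endomorphism of $J_n$ with zero differential, and let $\mu\in\ov\Q_p$ satisfy $|\mu|=1$. Then $\mu$ has the same multiplicity as an eigenvalue of $\alpha$ on $V_\ell$ and on $V_p$.
\end{lem}

\begin{proof}
Let $P_\ell\in\Z[t]$ and $P_p\in\Z_p[t]$ be the two characteristic polynomials, and let $m_\ell$ and $m_p$ be the two multiplicities. Take $f\in\Z[t]$ with $p\nmid f(0)$. The differential of $f(\alpha)$ is multiplication by $f(0)$, so $f(\alpha)$ is a separable isogeny. By (W1), its kernel has order $\det(f(\alpha)\mid T_\ell J_n)$. By \eqref{EqIsog}, this order has the same $p$-adic absolute value as $\det(f(\alpha)\mid T_pJ_n)$. Counting roots with multiplicity, we obtain
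\begin{equation}\label{EqRes}
\prod_{P_\ell(\lambda)=0}|f(\lambda)|=\prod_{P_p(\lambda)=0}|f(\lambda)| .
\end{equation}
Both sides are continuous in the coefficients of $f$, so \eqref{EqRes} holds for all $f\in\Z_p[t]$ with $f(0)\in\Z_p^*$.

Let $h\in\Z_p[t]$ be the minimal polynomial of $\mu$ over $\Q_p$. Since $h(0)\in\Z_p^*$, we may take $f=h+p^j$ with $j\geq1$. If $h(\lambda)=0$, then $|f(\lambda)|=p^{-j}$; otherwise $|f(\lambda)|=|h(\lambda)|$ for large $j$. As $P_\ell$ and $P_p$ have coefficients in $\Q_p$, every root of $h$ has the same multiplicity in them as $\mu$. So, for large $j$, equation \eqref{EqRes} reads
\[ c_\ell\,p^{-jm_\ell\deg h}=c_p\,p^{-jm_p\deg h}, \]
with $c_\ell,c_p>0$ independent of $j$. Hence $m_\ell=m_p$.
\end{proof}

\begin{prop}\label{PropUnit}
For every character $\rho$ of $\G_n$ there is a polynomial $u_\rho\in1+X\m[X]$ such that
\begin{equation}\label{EqFactor}
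\rho\big(\Theta_n^\#(X,\chi)\big)=u_\rho(X)\,\det(1-\g X\mid V_p^{\chi\rho}).
\end{equation}
Moreover $\operatorname{rank}_WT_n=r|\G_n|$.
\end{prop}

\begin{proof}
Let $E_\ell(\psi)$ and $E_p(\psi)$ be the multisets of eigenvalues of absolute value $1$ of $\g$ on $V_\ell^\psi$ and on $V_p^\psi$. Apply Lemma \ref{LemUnit} to $\alpha=g\g^k$, where $g\in G_n$ and $k\geq1$, and add up the eigenvalues of absolute value $1$:
\[ \sum_\psi\psi(g)\sum_{\lambda\in E_\ell(\psi)}\lambda^k=\sum_\psi\psi(g)\sum_{\lambda\in E_p(\psi)}\lambda^k . \]
By linear independence of characters, the inner sums agree for every $\psi$ and $k$. In characteristic zero, power sums determine a finite multiset of nonzero elements, so $E_\ell(\psi)=E_p(\psi)$.

On $V_p$ all eigenvalues of $\g$ have absolute value $1$, because $\g$ is bijective on $T_pJ_n$. On $V_\ell$ they are algebraic integers by (W1), so those of absolute value different from $1$ lie in $\m$. Now \eqref{EqFactor} follows from Proposition \ref{PropWeil}.

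Finally, reduce \eqref{EqFactor} modulo $\m$. Since $\rho\equiv1$ on $\G_n$, the left side becomes the reduction of $\Theta_0^\#(X,\chi)$, of degree $r$. The right side has a reduction of degree $\dim V_p^{\chi\rho}$. Thus each of the $|\G_n|$ summands in \eqref{EqDec} has dimension $r$.
\end{proof}

\begin{rem}
That $T_p$ carries the unit roots is classical, and it is usually proved with Dieudonn\'e modules or crystalline cohomology; see \cite[Section 4]{GP} for the equivariant form and \cite{GS} for an early application to components of class groups. The device of recognizing a polynomial from the absolute values of its resultants is borrowed from Weil's proof of (W1) (see \cite[Section 12]{Mi1}). Computing $p$-ranks by reducing zeta functions modulo $p$ is also a known method (see, e.g., \cite{Sh}).
\end{rem}

\section{Structure of the Tate modules}\label{SecTate}
We now let $n$ vary and identify the projective system $(T_n,N)$.

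\subsection{Galois descent}
The following is the usual argument on ambiguous classes (compare \cite[Theorem 3.1]{GP} and \cite[Lemma 5.4]{ABBL}). Taking $\chi$-parts at the outset removes the constants, the degree and the ramified points.

\begin{lem}\label{LemDescent}
Let $m\leq n$ and $H=\Gal(F_n/F_m)$. Then $i$ induces an isomorphism
\[ T_m/pT_m\xrightarrow{\ \sim\ }(T_n/pT_n)^H . \]
\end{lem}

\begin{proof}
Since $\Delta$ acts trivially on $\ov\F^{\,*}$ and on $\Div(K_n)/\Div^0(K_n)=\Z$, the sequence
\[ 0\longrightarrow K_n^*(\chi)\longrightarrow\Div(K_n)(\chi)\longrightarrow J_n(\chi)\longrightarrow0 \]
is exact. Being exact, the functor $M\mapsto M(\chi)$ commutes with the cohomology of $H=\Gal(K_n/K_m)$. As $H^1(H,K_n^*)=0$ by Hilbert's Theorem 90, we get
\[ J_n(\chi)^H=\Div(K_n)^H(\chi)\big/K_m^*(\chi). \]
Away from $\pr$ the cover $Y_n\to Y_m$ is unramified, so there the sum over an $H$-orbit is the pull-back of a point. The cokernel of the injection $i\colon\Div(K_m)\to\Div(K_n)^H$ is therefore generated by the points above $\pr$. These are fixed by $\Delta$, by total ramification, so the cokernel has zero $\chi$-part. It follows that $i\colon J_m(\chi)\to J_n(\chi)^H$ is an isomorphism. To conclude, take $p$-torsion and use $T_n/pT_n=J_n(\chi)[p]$, which comes from \eqref{EqIsog} with $\beta=p$.
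\end{proof}

\subsection{Coordinates along the tower}
Descent and the rank formula give bases of all the $T_n$ simultaneously.

\begin{prop}\label{PropFree}
There are $\La_n$-linear isomorphisms $\Psi_n\colon T_n\to\La_n^r$ under which each norm $N\colon T_{n+1}\to T_n$ becomes the projection $\La_{n+1}^r\to\La_n^r$.
\end{prop}

\begin{proof}
By Proposition \ref{PropUnit} there is a $W$-linear isomorphism $\phi_0\colon T_0\to W^r$. By Lemma \ref{LemDescent}, the map $i\colon T_n\to T_{n+1}$ is injective modulo the uniformizer $p$ of $W$, so it is a split injection of $W$-modules. We can therefore choose successively $W$-linear maps $\phi_n\colon T_n\to W^r$ with $\phi_{n+1}\circ i=\phi_n$. Define
\[ \Psi_n(x):=\sum_{g\in\G_n}\phi_n(g^{-1}x)\,g\ \in\La_n^r . \]
A change of summation variable shows that $\Psi_n$ is $\La_n$-linear.

Suppose that $\Psi_n$ is not injective modulo $p$. The kernel of its reduction is then a nonzero finite $p$-group on which the $p$-group $\G_n$ acts, so it contains a fixed element $x\neq0$. By Lemma \ref{LemDescent}, $x=i(y)$ for some nonzero $y\in T_0/pT_0$. But then the coefficient of $1$ in $\Psi_n(x)$ is $\phi_0(y)\neq0$, a contradiction. So $\Psi_n$ is injective modulo $p$. Its source and target are free over $W$ of the same rank $r|\G_n|$, hence it is an isomorphism.

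Finally, let $H=\Gal(F_{n+1}/F_n)$ and $x\in T_{n+1}$, and let $g\in\G_{n+1}$ have image $\bar g\in\G_n$. By \eqref{EqiN}, the coefficient of $\bar g$ in the projection of $\Psi_{n+1}(x)$ is
\[ \sum_{h\in H}\phi_{n+1}(h^{-1}g^{-1}x)=\phi_{n+1}\big(iN(g^{-1}x)\big)=\phi_n(\bar g^{-1}Nx), \]
which is the coefficient of $\bar g$ in $\Psi_n(Nx)$.
\end{proof}

\begin{rem}
Freeness at a single level is contained in \cite[Proposition 4.13]{ABBL}. The principle of proving it by comparing the size of a module with the size of its invariants is that of Nakajima \cite{Na} and of \cite[Section 3]{GP}, where the size comes from the Deuring--Shafarevich formula. The map $\Psi_n$ is the standard map into a coinduced module.
\end{rem}

\section{The Iwasawa main conjecture}\label{SecIMC}
Identify $T_n$ with $\La_n^r$ by Proposition \ref{PropFree}, and let $B_n\in\GL_r(\La_n)$ be the matrix of $\g$. Since $\g$ commutes with the norms, the $B_n$ are the images of one matrix $B\in\GL_r(\La)$. Over any commutative ring, the determinant of a square matrix annihilates its cokernel and generates the (zeroth) Fitting ideal of that cokernel. We need nothing else about Fitting ideals.

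\begin{thm}[Iwasawa Main Conjecture]\label{ThmIMC}
There is an exact sequence
\begin{equation}\label{EqPres}
0\longrightarrow\La^r\xrightarrow{\ 1-B\ }\La^r\longrightarrow\calc(\chi)\longrightarrow0 .
\end{equation}
The element $\det(1-B)$ is a non-zero-divisor, equal to $\Theta^\#_\infty(1,\chi)$ up to a unit of $\La$. Consequently $\calc(\chi)$ is finitely generated and torsion, and
\[ \Fitt_\La(\calc(\chi))=(\Theta^\#_\infty(1,\chi))=\varprojlim\,(\Theta_n^\#(1,\chi)). \]
At finite level, $\Fitt_{\La_n}(C_n(\chi))=(\Theta_n^\#(1,\chi))$.
\end{thm}

\begin{proof}
Taking $\beta=1-\g$ in \eqref{EqIsog} gives exact sequences
\begin{equation}\label{EqPresn}
0\longrightarrow\La_n^r\xrightarrow{\ 1-B_n\ }\La_n^r\longrightarrow C_n(\chi)\longrightarrow0 .
\end{equation}
They form a projective system, with the norms on the right and the projections on the other two terms. The projections are surjective, so the limit is exact; this is \eqref{EqPres}. Since $C_n(\chi)$ is finite, $\det(1-B_n)$ is invertible in $\La_n[1/p]$, and so it is a non-zero-divisor in $\La_n$. As this holds for all $n$, $\det(1-B)$ is a non-zero-divisor in $\La$.

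The polynomial $\det(1-B_nX)$ has constant term $1$. Hence there is a unique $U_n\in\La_n[[X]]$ with
\begin{equation}\label{EqU}
\Theta_n^\#(X,\chi)=U_n(X)\det(1-B_nX),
\end{equation}
and by uniqueness $U_{n+1}$ projects to $U_n$. By \eqref{EqDec}, $\rho(B_n)$ is a matrix of $\g$ on $V_p^{\chi\rho}$. Comparing \eqref{EqU} with \eqref{EqFactor}, we get $\rho(U_n)=u_\rho$ for every $\rho$. It follows that $U_n$ is a polynomial, and the case $\rho=1$ shows that
\begin{equation}\label{EqUcong}
U_n\in1+X\m_n[X].
\end{equation}
The $U_n(1)$ are thus compatible units, and they define a unit $u\in\La^*$. Setting $X=1$ in \eqref{EqU} gives $\Theta^\#_\infty(1,\chi)=u\det(1-B)$. The Fitting ideals can now be read off from \eqref{EqPres} and \eqref{EqPresn}.

Lastly, if $(a_n\Theta_n^\#(1,\chi))_n$ is a compatible sequence, then so is $(a_n)_n$, because each $\Theta_n^\#(1,\chi)$ is a non-zero-divisor. This proves $\varprojlim\,(\Theta_n^\#(1,\chi))=(\Theta^\#_\infty(1,\chi))$.
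\end{proof}

This completes the proof of Theorem \ref{IntroIMC}. Evaluating \eqref{EqU} at $\g^{-1}$ instead of $1$ gives \cite[Proposition 1.1 and Theorem 1.3]{ABBL} as well. Write $\La_\infty=\La$, $B_\infty=B$ and $T_\infty=\varprojlim T_n=\La^r$, and let $\Theta_\infty^\#(\g^{-1},\chi)\in\La[[G_\F]]$ be the limit of the $\Theta_n^\#(\g^{-1},\chi)$.

\begin{cor}\label{CorTate}
For $0\leq n\leq\infty$, the module $T_n$ is finitely generated and torsion over $R_n:=\La_n[[G_\F]]$, and $\Fitt_{R_n}(T_n)=(\Theta_n^\#(\g^{-1},\chi))$.
\end{cor}

\begin{proof}
Let $Q$ be the cokernel of $1-\g^{-1}B_n$ on $R_n^r$; it is compact and Hausdorff. The identity of $\La_n^r$ factors as $\La_n^r\to Q\to T_n$, where the second map is $R_n$-linear. For $x\in\La_n^r$ we have $\g x=B_nx$ in $Q$. So the image of $\La_n^r$ in $Q$, which is compact, equals the image of $\La_n[\g]^r$, which is dense. The first map is therefore onto, and $Q\simeq T_n$. Hence $D_n:=\det(1-\g^{-1}B_n)$ annihilates $T_n$ and generates its Fitting ideal.

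Let $n$ be finite. By \eqref{EqUcong}, $U_n(\g^{-1})$ is a unit of $R_n$, so $D_n$ is a unit multiple of $\Theta_n^\#(\g^{-1},\chi)$. The maps given by $\rho$ and $\g^{-1}\mapsto\zeta(1+t)$, with $\zeta$ a root of unity of order prime to $p$, embed $R_n$ in a product of copies of the domain $\ov\Q_p[[t]]$. Each component $\det(1-\zeta(1+t)\rho(B_n))$ of $D_n$ is a polynomial with value $1$ at $t=-1$, so $D_n$ is a non-zero-divisor. Both conclusions pass to the limit $n=\infty$.
\end{proof}

\end{document}
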